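\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{prop}[rem]{Proposition}
\newtheorem{lemma}[rem]{Lemma}
\newtheorem{thm}[rem]{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\MI}{\mathit{MI}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fsl}{\mathfrak{sl}}
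\newcommand{\eps}{\varepsilon}
\newcommand{\longto}{\longrightarrow}

\begin{document}

\title[Rational components of instanton moduli]{Special instanton bundles and rational moduli components on $\bbP^{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The special instanton bundles on $\bbP^{2n+1}$ are known to have a rational moduli space.
We show that it is contained in exactly one irreducible component of the moduli space of all instanton bundles.
This component is generically smooth, and its dimension is determined for every $n$ and every quantum number.
For $n \geq 2$, the whole component is proved to be rational, even over $\bbQ$, with at most $19$ exceptions.
\end{abstract}

\maketitle

\section{Introduction}

Instanton bundles on $\bbP^3$ are the algebraic counterpart of self-dual Yang-Mills fields on $S^4$ \cite{ADHM}.
Okonek and Spindler \cite{OS} have defined analogous bundles of rank $2n$ on $\bbP^{2n+1}$.
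Those with quantum number $k+1$ form a moduli space $\MI$. It is described by quadratic matrix equations,
which are heavily overdetermined when $n \geq 2$ and $k$ is large.

Spindler and Trautmann \cite{ST} have found a class of solutions, the special instanton bundles.
These have an irreducible moduli space $M$ of dimension $2n(k+1) + (2n+2)^2 - 7$.
It is rational over $\bbC$, by Hirschowitz and Narasimhan \cite{HN} for $n = 1$, and by Hoffmann \cite{Hof} for all $n$.
This leaves open whether the deformations of a general special instanton bundle are still special, and how to parameterize them if they are not.

For quantum number $2$, the space $\MI$ is smooth and irreducible by Ancona and Ottaviani \cite{AO95}.
Ottaviani and Trautmann \cite{OT} have computed its tangent space at those special bundles which are symplectic;
for $k \geq 2$, it is much larger than that of $M$.
Costa, Hoffmann, Mir\'o-Roig and Schmitt \cite{CHMS} have determined the birational types of two families which contain the special symplectic bundles,
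those of symplectic 't~Hooft and Rao-Skiti bundles. They have also checked in eleven cases that the former fill a component of the symplectic moduli space.

The present paper starts from the general special bundle instead, and allows all its deformations.
For all $n, k \geq 1$, we prove that it is a smooth point of $\MI$. Hence $M$ is contained in a unique irreducible component $I$ of $\MI$.
Theorem \ref{thm:component} gives the dimension of $I$, and shows that $M$ is dense in $I$ if and only if
\begin{equation*}
  k = 1 \qquad\text{or}\qquad (n-2)(k-1) \geq 8.
\end{equation*}
Our main result, Theorem \ref{mainthm}, says that \emph{the component $I$ is rational over $\bbQ$ for all pairs $(n,k)$ with $n \geq 2$,
except possibly for $19$ explicit pairs}. There is no exception if $k \geq 9$ or $n \geq 10$.
On $\bbP^5$ with $k \geq 5$, this yields $8k+29$ independent parameters, where the special bundles have $4k+33$.
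We do not decide whether $I$ is rational for the $19$ pairs, nor for $n = 1$ and $k \geq 2$.
Along the way, Theorem \ref{thm:forms} extends the rationality of $M$, for all $n$ and $k$, to subfields of $\bbC$,
and determines the Severi-Brauer forms of $\bbP^{2n+1}$ for which it remains true.

Every special bundle is invariant under a group $\SL_2$, which splits the linearized equations into two systems.
We reduce both to one multiplication map for binary forms, by means of the Clebsch-Gordan operator that is also used in \cite{OT}.
The central step is to prove that this map has maximal rank in general.
On $\bbP^5$ with $k \geq 5$, it follows that the symmetry persists under all small deformations.
The invariant equations are those of monads on the plane \cite{Don}, and we solve them by diagonalizing one matrix, an idea that goes back to Barth \cite{Bar}.

Section \ref{sec:monads} fixes the notation and recalls the known facts that we need.
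Section \ref{sec:tangent} computes the tangent space at every special instanton bundle, and Section \ref{sec:component} describes the component $I$.
The rationality statements are proved in Section \ref{sec:rationality}.

\section{Monads and moduli} \label{sec:monads}

This section describes instanton bundles, and the special ones among them, by bilinear maps.

Fix integers $n, k \geq 1$ and vector spaces $V, W \cong \bbC^2$. Choose a basis $s, t$ of $V$ and a nonzero alternating form $\omega$ on $W$.
We write $V_d := S^d V$ for the space of binary forms of degree $d$, with $V_d = 0$ for $d < 0$. Put
\begin{equation*}
  H := V_n \otimes W, \quad A := V_k, \quad B := V_{n+k}, \quad C := \bbC^{k+1}, \quad N := 2n+k,
\end{equation*}
and let $\bbP \cong \bbP^{2n+1}$ be the space of lines in $H$. Two bilinear maps
\begin{equation*}
  \alpha: A \times H \longto B \otimes W \qquad\text{and}\qquad \beta: (B \otimes W) \times H \longto C
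\end{equation*}
define a sequence of vector bundles
\begin{equation} \label{eq:monad}
  A \otimes \calO_{\bbP}(-1) \longto B \otimes W \otimes \calO_{\bbP} \longto C \otimes \calO_{\bbP}(1).
\end{equation}
It is a complex if and only if the trilinear map
\begin{equation*}
  \Phi(\alpha, \beta): (a, h, h') \longmapsto \beta(\alpha(a,h), h') + \beta(\alpha(a,h'), h)
\end{equation*}
vanishes. Let $Z$ be the open subscheme of $\Phi^{-1}(0)$ where the first map in \eqref{eq:monad} is injective, and the second surjective, on all fibers.
For $z \in Z$, let $E_z$ be the cohomology of the \emph{dual} of \eqref{eq:monad}. The bundles $E_z$ are the \emph{$(k+1)$-instanton bundles}. The groups
\begin{equation*}
  \Gamma := \GL(A) \times \GL(B \otimes W) \times \GL(C)
\end{equation*}
and $\GL(H)$ act on $Z$, and these actions commute.

Passing from such monads to their cohomology is an equivalence of categories, also in families \cite[Proposition 2.4 and Remark 2.5]{Hof},
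and all instanton bundles are simple \cite[Theorem 2.8]{AO94}. So $\Gamma/\Gm$ acts freely on $Z$, and the algebraic space
\begin{equation*}
  \MI := Z/(\Gamma/\Gm)
\end{equation*}
is the moduli space of all $(k+1)$-instanton bundles. Its tangent space at $E$ is $\Ext^1(E,E)$, and $Z \to \MI$ is a principal bundle.

Each linear map $f: V_N \to C$ gives a zero $z_f = (\alpha_0, \beta_f)$ of $\Phi$, namely
\begin{equation*}
  \alpha_0(a, x \otimes w) := ax \otimes w, \qquad \beta_f(b \otimes w, y \otimes w') := \omega(w,w') f(by).
\end{equation*}
Let $\Omega \subseteq \Hom(V_N, C)$ be the open set where $z_f \in Z$, and write $E_f := E_{z_f}$.
Every $f \in \Omega$ is surjective, so $\ker f$ has dimension $2n$.
The translates $g \cdot E_f$ with $g \in \GL(H)$ are the \emph{special} instanton bundles.
Let $G_n \subseteq \GL(H)$ be the image of $\GL(V) \times \GL(W)$. It acts through $\PGL(V)$ on the Grassmannian $\Gr_{2n}(V_N)$ of $2n$-dimensional subspaces.
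The following is \cite[3.7 and Theorem 6.3]{ST}; see also \cite[Section 3]{Hof}.

\begin{thm}[Spindler-Trautmann] \label{thm:ST}
  The set $\Omega$ is non-empty. The classes of the pairs $(g, \ker f)$ with $f \in \Omega$ form an open subvariety
  \begin{equation*}
    M \subseteq \GL(H) \times^{G_n} \Gr_{2n}(V_N)
  \end{equation*}
  of dimension $2n(k+1) + (2n+2)^2 - 7$. Sending $(g, \ker f)$ to $g \cdot E_f$ defines an injective morphism $M \to \MI$.
\end{thm}

The general special bundle is stable \cite{AO94}. Near it, $\MI$ is therefore an open part of the Maruyama moduli scheme.

We embed $\SL(W)$ into $\Gamma \times \GL(H)$ by its actions on $B \otimes W$ and on $H$.
Its fixed locus $Y \subseteq Z$ consists of the points
\begin{equation*}
  (\xi \otimes \id_W, \eta \otimes \omega) \quad\text{with}\quad \xi: A \times V_n \to B \quad\text{and}\quad \eta: B \times V_n \to C,
\end{equation*}
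and it contains $z_f$ for all $f \in \Omega$. For such pairs, the equation $\Phi = 0$ reads
\begin{equation} \label{eq:Y}
  \eta(\xi(a,x), y) - \eta(\xi(a,y), x) = 0.
\end{equation}

\section{The tangent space} \label{sec:tangent}

In this section, we determine the kernel and the cokernel of the differential $d\Phi$ at $z_f$.

Let $T^+$ and $T^-$ be the spaces of trilinear maps $A \times V_n \times V_n \to C$ which are symmetric, respectively alternating, in the last two arguments.
For bilinear maps $\xi$ and $\eta$ as above, define $D^{\pm}(\xi, \eta) \in T^{\pm}$ by
\begin{equation*}
  D^{\pm}(\xi, \eta)(a,x,y) := f\big( \xi(a,x) y \pm \xi(a,y) x \big) + \eta(ax, y) \pm \eta(ay, x).
\end{equation*}
The space of all pairs $(\alpha, \beta)$ is the tensor product of $\End(W)$ with the space of all pairs $(\xi, \eta)$. Here $\varphi \otimes (\xi, \eta)$ stands for
\begin{equation*}
  \alpha(a, x \otimes w) = \xi(a,x) \otimes \varphi w, \qquad \beta(b \otimes w, y \otimes w') = \omega(\varphi w, w') \eta(b,y).
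\end{equation*}
For $h = x \otimes w$ and $h' = y \otimes w'$, this pair satisfies
\begin{equation*}
  \beta_f(\alpha(a,h), h') + \beta(\alpha_0(a,h), h') = \omega(\varphi w, w') \big( f(\xi(a,x) y) + \eta(ax,y) \big).
\end{equation*}
The form $\omega(\varphi w, w')$ is alternating for $\varphi = \id$ and symmetric for $\varphi \in \fsl(W)$. Symmetrizing in $h$ and $h'$, we obtain
\begin{equation} \label{eq:split}
  d\Phi = D^- \oplus ( \id_{\fsl(W)} \otimes D^+ ) \quad\text{at } z_f.
\end{equation}
Note that $D^-$ is the differential of the equations \eqref{eq:Y} of $Y$.

Two operators will be used to simplify $D^{\pm}$. If $R$ is a multilinear map, two of whose arguments $u$ and $v$ lie in $V_i$ and $V_j$, put
\begin{equation*}
  (\delta_{uv} R)(u,v) := R(su, tv) - R(tu, sv) \quad\text{for } u \in V_{i-1},\ v \in V_{j-1}.
\end{equation*}
If $\zeta$ is a multilinear map with values in $V_d$ and an argument $u$ in $V_i$, put
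\begin{equation*}
  (\partial_u \zeta)(u) := t \zeta(su) - s \zeta(tu) \in V_{d+1} \quad\text{for } u \in V_{i-1}.
\end{equation*}
Any further arguments are left unchanged. These operators are related by
\begin{equation} \label{eq:rule}
  \delta_{uy} \big( \zeta(u) y \big) = (\partial_u \zeta)(u) y.
\end{equation}

\begin{lemma} \label{lemma:operators}
  \begin{itemize}
   \item[i)] The operators $\delta$ are surjective and commute with each other. We have $\delta_{uv} R = 0$ if and only if $R$ factors through the multiplication $V_i \otimes V_j \to V_{i+j}$.
   \item[ii)] For $d \geq i \geq 0$, the map $\partial: \Hom(V_i, V_d) \to \Hom(V_{i-1}, V_{d+1})$ is surjective. Its kernel consists of the multiplications by forms in $V_{d-i}$.
   \item[iii)] If $\mu \in \End(V_{n+k})$ and $\nu \in \End(V_n)$ satisfy $\mu(ax) = a \nu(x)$ for all $a \in V_k$ and $x \in V_n$, then $\mu$ and $\nu$ are the same scalar.
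  \end{itemize}
\end{lemma}
\begin{proof}
  i) The operator $\delta_{uv}$ is the transpose of multiplication by $s \otimes t - t \otimes s$, which is the first map in the exact sequence
  \begin{equation*}
    0 \longto V_{i-1} \otimes V_{j-1} \longto V_i \otimes V_j \longto V_{i+j} \longto 0.
  \end{equation*}

  ii) In terms of $g_j := \zeta(s^{i-j} t^j)$, the map is $(g_j) \mapsto (t g_j - s g_{j+1})$.
  So it is induced by a surjection $\calO(d)^{i+1} \to \calO(d+1)^i$ on $\bbP^1$, whose kernel $\calO(d-i)$ has vanishing $H^1$.

  iii) For $a \in V_{k-1}$ and $x \in V_{n-1}$, we get $ta \, \nu(sx) = \mu(stax) = sa \, \nu(tx)$. Hence $\partial \nu = 0$, and ii) applies.
\end{proof}

For $-1 \leq p \leq N$, we consider the multiplication map
\begin{gather*}
  m_p(f): \Hom(V_p, V_{N-p}) \longto \Hom(S^2 V_p, C),\\
  m_p(f)(\psi)(x,y) := f\big( \psi(x) y + \psi(y) x \big).
\end{gather*}
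We abbreviate $m^+ := m_{n-1}(f)$ and $m^- := m_{n-2}(f)$, and put
\begin{equation*}
  d^+ := (n+k+1)^2 + (n+1)^2 - 1, \qquad d^- := d^+ + 2(k+1)(n+k+1) - 4.
\end{equation*}

\begin{prop} \label{prop:tangent}
  For every $f \in \Omega$, we have
  \begin{align*}
    \coker D^{\pm} & \cong \Hom(V_{k-2}, \coker m^{\pm}),\\
    \dim \ker D^{\pm} & = d^{\pm} + (k-1) \dim \ker m^{\pm},\\
    \dim \Ext^1(E_f, E_f) & = \dim M + (k-1) ( \dim \ker m^- + 3 \dim \ker m^+ ).
  \end{align*}
\end{prop}
\begin{proof}
  The maps $\xi$ form a space of dimension
  \begin{equation*}
    e := (k+1)(n+1)(n+k+1),
  \end{equation*}
  and so do the maps $\eta$. We first eliminate $\eta$.

  On trilinear maps in $(a,x,y)$, the operator $\Delta^+ := \delta_{ay} \delta_{ax}$ commutes with the exchange of $x$ and $y$,
  while $\Delta^- := \delta_{xy} \delta_{ay} \delta_{ax}$ anticommutes with it. By Lemma \ref{lemma:operators}.i), they restrict to surjections
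  \begin{align*}
    \Delta^+: T^+ & \longto \Hom(V_{k-2} \otimes S^2 V_{n-1}, C),\\
    \Delta^-: T^- & \longto \Hom(V_{k-2} \otimes S^2 V_{n-2}, C).
  \end{align*}
  The kernels of these surjections thus have the dimensions
  \begin{align*}
    (k+1) \big[ (k+1) \tbinom{n+2}{2} - (k-1) \tbinom{n+1}{2} \big] & = e,\\
    (k+1) \big[ (k+1) \tbinom{n+1}{2} - (k-1) \tbinom{n}{2} \big] & = e - (k+1)(N+1).
  \end{align*}
  They contain $D^{\pm}(0, \eta)$ for all $\eta$, since $\delta_{ax}$ kills $\eta(ax,y)$ and $\delta_{ay}$ kills $\eta(ay,x)$.

  Suppose that $D^{\pm}(0, \eta) = 0$. Applying $\delta_{ay}$ gives $\eta(sax, ty) = \eta(tax, sy)$ for all $a \in V_{k-1}$, $x \in V_n$ and $y \in V_{n-1}$.
  The products $ax$ span $V_{n+k-1}$, so $\eta(b,y) = f'(by)$ for a linear map $f': V_N \to C$, by Lemma \ref{lemma:operators}.i).
  For $D^+$, only $f' = 0$ is a solution, and for $D^-$, every $f'$ is. Comparing dimensions, we conclude that
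  \begin{equation} \label{eq:eliminate}
    \ker( \Delta^{\pm}|_{T^{\pm}} ) = \{ D^{\pm}(0, \eta) : \eta \text{ arbitrary} \}.
  \end{equation}

  Now we turn to $\xi$. Put
  \begin{align*}
    \psi^+ := \partial_a \delta_{ax} \xi & \in \Hom(V_{k-2} \otimes V_{n-1}, V_{n+k+1}),\\
    \psi^- := \partial_x \psi^+ & \in \Hom(V_{k-2} \otimes V_{n-2}, V_{n+k+2}).
  \end{align*}
  Both maps $\xi \mapsto \psi^{\pm}$ are surjective by Lemma \ref{lemma:operators}.
  According to \eqref{eq:rule}, the operator $\Delta^{\pm}$ sends $f(\xi(a,x) y)$ to $f(\psi^{\pm}(a,x) y)$.
  Its behaviour under the exchange of $x$ and $y$ then gives
  \begin{equation*}
    \big( \Delta^{\pm} D^{\pm}(\xi, \eta) \big)(a, \cdot, \cdot) = m^{\pm} \big( \psi^{\pm}(a, \cdot) \big) \quad\text{for all } a \in V_{k-2}.
  \end{equation*}
  Together with \eqref{eq:eliminate}, this proves the claim about the cokernels.
  It also shows that $(\xi, \eta) \mapsto \psi^{\pm}$ maps $\ker D^{\pm}$ onto $\Hom(V_{k-2}, \ker m^{\pm})$, with kernels of dimensions
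  \begin{align*}
    e - (k-1) n (n+k+2) & = d^+,\\
    e - (k-1)(n-1)(n+k+3) + (k+1)(N+1) & = d^-.
  \end{align*}
  The last claim follows from \eqref{eq:split}, since $d^- + 3d^+ = \dim M + \dim \Gamma - 1$.
\end{proof}

\begin{prop} \label{prop:rank}
  Let $0 \leq p \leq N$. For general $f \in \Hom(V_N, C)$, the map $m_p(f)$ is injective or surjective.
\end{prop}
\begin{proof}
  Maximal rank is an open condition, so one example $f$ suffices; it need not lie in $\Omega$.
  Put $c := k+1 \geq 2$ and $q := N-p+1$. Setting $s = 1$, we regard binary forms as polynomials in $t$.

  Choose distinct numbers $\tau_1, \ldots, \tau_q$, and let $\ell_i \in V_p^*$ be evaluation at $\tau_i$.
  Any $p+1$ or fewer of the $\ell_i$ are linearly independent.
  A linear map $\psi: V_p \to V_{N-p}$ amounts to $q$ arbitrary linear forms $\lambda_i \in V_p^*$, given by $\lambda_i(x) := \psi(x)(\tau_i)$.

  Partition $\{1, \ldots, q\}$ into subsets $\Lambda_j$, indexed by $j \in \bbZ/c$, with
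  \begin{equation*}
    |\Lambda_j| = \lfloor jq/c \rfloor - \lfloor (j-1)q/c \rfloor.
  \end{equation*}
  Then $|\Lambda_j| \leq \lceil q/c \rceil$, and $|\Lambda_j \cup \Lambda_{j+1}|$ is $\lfloor 2q/c \rfloor$ or $\lceil 2q/c \rceil$.
  Given a basis $(e_j)_{j \in \bbZ/c}$ of $C$ and a parameter $\eps$, we take
  \begin{equation*}
    f_{\eps}(g) := \sum_{j \in \bbZ/c} \sum_{i \in \Lambda_j} g(\tau_i) ( e_j + \eps \tau_i e_{j+1} ).
  \end{equation*}
  Up to a factor $2$, the component of $m_p(f_{\eps})(\psi)$ along $e_{j+1}$ is the quadratic form
  \begin{equation} \label{eq:quadric}
    \sum_{i \in \Lambda_{j+1}} \ell_i \lambda_i + \eps \sum_{i \in \Lambda_j} \tau_i \ell_i \lambda_i.
  \end{equation}

  \emph{Case 1: $2q \leq c(p+2)$.} Here $|\Lambda_j \cup \Lambda_{j+1}| \leq p+2$ and $|\Lambda_j| \leq p+1$.
  Suppose that no $m_p(f_{\eps})$ is injective. Then there is an element $(\lambda_i)$ of the kernel which is polynomial in $\eps$,
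  and whose value $(\lambda_i^0)$ at $\eps = 0$ is nonzero.
  From \eqref{eq:quadric}, we get $\sum_{i \in \Lambda_j} \ell_i \lambda_i^0 = 0$ for each $j$. As these $\ell_i$ are independent, it follows that
  \begin{equation*}
    \lambda_i^0 = \sum_{h \in \Lambda_j} r_{ih} \ell_h \quad\text{for } i \in \Lambda_j, \qquad\text{with } r_{ih} = -r_{hi} \in \bbC.
  \end{equation*}
  Given $i \neq h$ in $\Lambda_j$, let $x$ be the product of all $t - \tau_l$ with $l \in (\Lambda_j \cup \Lambda_{j+1}) \setminus \{i,h\}$.
  It has degree at most $p$, so $x \in V_p$. Evaluate \eqref{eq:quadric} at $x$. The first sum vanishes, so we may divide by $\eps$ and then put $\eps = 0$. The result is
  \begin{equation*}
    (\tau_i - \tau_h) \, r_{ih} \, x(\tau_i) x(\tau_h) = 0.
  \end{equation*}
  Hence all $r_{ih}$ vanish, and so do all $\lambda_i^0$. This is a contradiction.

  \emph{Case 2: $2q \geq c(p+2)$.} Here $|\Lambda_j \cup \Lambda_{j+1}| \geq p+2$.
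  A linear form on the target which kills the image of $m_p(f_{\eps})$ is a tuple of symmetric bilinear forms $F_j$ on $V_p^*$ with
  \begin{equation} \label{eq:dual}
    F_j(\ell_i, \cdot) + \eps \tau_i F_{j+1}(\ell_i, \cdot) = 0 \quad\text{for all $j$ and all } i \in \Lambda_j.
  \end{equation}
  Suppose that no $m_p(f_{\eps})$ is surjective. Then there is such a tuple which is polynomial in $\eps$, and whose value $(F_j^0)$ at $\eps = 0$ is nonzero.
  For $i \neq h$ in $\Lambda_j$, symmetry and \eqref{eq:dual} give $\eps (\tau_i - \tau_h) F_{j+1}(\ell_i, \ell_h) = 0$, and hence $F_{j+1}^0(\ell_i, \ell_h) = 0$.
  Moreover, \eqref{eq:dual} shows that the $\ell_h$ with $h \in \Lambda_{j+1}$ lie in the radical of $F_{j+1}^0$.

  For $i \in \Lambda_j$, the linear form $F_{j+1}^0(\ell_i, \cdot)$ therefore kills $\ell_h$ for all $h \neq i$ in $\Lambda_j \cup \Lambda_{j+1}$.
  There are at least $p+1$ such $\ell_h$, so they span $V_p^*$. Thus $\ell_i$ lies in the radical as well.
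  The radical now contains a spanning set, so $F_{j+1}^0 = 0$ for all $j$. This is again a contradiction.
\end{proof}

\section{The irreducible component} \label{sec:component}

This section shows that all infinitesimal deformations of a general special instanton bundle come from actual ones.

The dimension of the source of $m^{\pm}$ minus that of its target is
\begin{equation*}
  \chi^+ = \frac{n}{2} \big( 4 - (n-1)(k-1) \big), \qquad \chi^- = \frac{n-1}{2} \big( 8 - (n-2)(k-1) \big).
\end{equation*}
For general $f$, Proposition \ref{prop:rank} says that $m^{\pm}$ is injective if $\chi^{\pm} \leq 0$, and surjective if $\chi^{\pm} \geq 0$.
This includes $m^-$ for $n = 1$, where source and target are zero.

\begin{thm} \label{thm:component}
  Let $n, k \geq 1$.
  \begin{itemize}
   \item[i)] The general special instanton bundle is a smooth point of $\MI$. So a unique irreducible component $I$ of $\MI$ contains $M$, and
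    \begin{equation*}
      \dim I = \dim M + (k-1) \big( \max(\chi^-, 0) + 3 \max(\chi^+, 0) \big).
    \end{equation*}
   \item[ii)] The map $M \to I$ is birational if $k = 1$ or $(n-2)(k-1) \geq 8$. In all other cases, it is not dominant.
   \item[iii)] Suppose that $(n-1)(k-1) \geq 4$ and $(n-2)(k-1) \leq 8$. Then a unique irreducible component $Y_0$ of $Y$ contains all $z_f$ with $f \in \Omega$,
    and the bundles $g \cdot E_y$ with $g \in \GL(H)$ and $y \in Y_0$ are dense in $I$.
  \end{itemize}
\end{thm}
\begin{proof}
  Let $f \in \Omega$ be general. By Proposition \ref{prop:tangent}, the formula in i) gives the dimension of $\Ext^1(E_f, E_f)$.
  So i) will follow once we know that $Z$ is smooth at $z_f$. The following three cases cover all $(n,k)$.

  First, let $k = 1$ or $(n-2)(k-1) \geq 8$. Then $\dim \Ext^1(E_f, E_f) = \dim M$. Since $M \to \MI$ is injective, $\MI$ is smooth at $E_f$.

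  Second, let $(n-1)(k-1) \leq 4$. Then $\chi^{\pm} \geq 0$, so both $D^{\pm}$ are surjective by Proposition \ref{prop:tangent}.
  Hence $d\Phi$ is surjective, and $Z$ is smooth at $z_f$.

  Third, assume the inequalities in iii). Then $D^-$ is surjective, so $Y$ is smooth at $z_f$ with tangent space $\ker D^-$.
  As $\Omega$ is irreducible, this gives the unique component $Y_0$. Furthermore, $m^+$ is injective, so $\dim \ker D^+ = d^+$. Consider the action map
  \begin{equation} \label{eq:action}
    \Gamma \times \GL(H) \times Y_0 \longto Z.
  \end{equation}
  Let $\mu \in \End(B)$, $\nu \in \End(V_n)$ and $\varphi \in \fsl(W)$.
  The element $(\mu \otimes \varphi, \nu \otimes \varphi)$ of the Lie algebra of $\GL(B \otimes W) \times \GL(H)$ yields the tangent vector
  $\varphi \otimes (\xi, \eta)$ at $z_f$, where
  \begin{equation*}
    \xi(a,x) = \mu(ax) - a \nu(x), \qquad \eta(b,y) = f\big( b \nu(y) - \mu(b) y \big).
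  \end{equation*}
  By Lemma \ref{lemma:operators}.iii), these pairs $(\xi, \eta)$ form a space of dimension $d^+$. So they fill $\ker D^+$.
  In view of \eqref{eq:split}, the differential of \eqref{eq:action} at the smooth point $(1, 1, z_f)$ maps onto $T_{z_f} Z$.
  The closure of the image of \eqref{eq:action} is therefore an irreducible variety through $z_f$ of dimension at least $\dim T_{z_f} Z$.
  Hence $Z$ is smooth at $z_f$, and this closure is its component through $z_f$. This proves i) and iii).

  By i), we have $\dim I = \dim M$ if and only if $k = 1$ or both $\chi^{\pm} \leq 0$. The latter is equivalent to $(n-2)(k-1) \geq 8$.
  Since $M \to I$ is injective, ii) follows.
\end{proof}

\begin{rem}
  For $n = 1$, the formula gives the familiar dimension $8(k+1) - 3$, in accordance with \cite{HN}.
  At a special symplectic bundle, $\dim \Ext^1(E,E)$ is $\dim M + (k-1)(10n-4)$ by \cite[Theorem 4.1]{OT}.
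  For $n, k \geq 2$, this exceeds $\dim I$, so the word `general' cannot be omitted in i).
\end{rem}

\section{Rationality} \label{sec:rationality}

All constructions so far are defined over $\bbQ$. The same holds for $I$ and $Y_0$, because they are unique.
Whether a map defined over $\bbQ$ is birational can be tested over $\bbC$.

Let $F \subseteq \bbC$ be a subfield, and let a linear algebraic group $G$ over $F$ act on a geometrically integral variety $X$.
We call the action \emph{almost free} if the general complex point has trivial stabilizer.
Then a dense open part of $X$ is a $G$-torsor, along which equivariant vector bundles descend.
This gives the following standard fact; cf. \cite[Section 3]{CS}.

\begin{lemma}[No-name lemma] \label{lemma:no-name}
  Let $G$ act almost freely on $X$, and let $\calE$ be a $G$-equivariant vector bundle on $X$.
  Then $F(\calE)^G$ and $F(\bbP \calE)^G$ are purely transcendental over $F(X)^G$.
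\end{lemma}

We also use two facts from \cite[Example 4.3 and proof of Proposition 4.6]{Hof}.
The group $\PGL(V)$ acts almost freely on $\End(V)^2$, and the field of invariants is generated by five independent traces; so it is rational over $\bbQ$.
For $n \geq 2$, the group $G_n$ acts almost freely on $H^2$.

Let $\calA$ be a central simple $F$-algebra of degree $2n+2$. Twisting $M$ by the corresponding $\PGL(H)$-torsor $T$ gives an $F$-variety $M_{\calA}$.
This is the form of $M$ that belongs to the Severi-Brauer variety of $\calA$.
The next proof adapts the method of \cite{HN, Hof} to these forms.

\begin{thm} \label{thm:forms}
  For all $n, k \geq 1$, the following are equivalent:
  \begin{itemize}
   \item[i)] $M_{\calA}$ is rational over $F$.
   \item[ii)] $M_{\calA}$ has an $F$-point.
   \item[iii)] There are quaternion algebras $Q_1, Q_2$ over $F$, possibly split, with $[\calA] = n [Q_1] + [Q_2]$ in the Brauer group.
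  \end{itemize}
  In particular, $M$ is rational over $\bbQ$.
\end{thm}
\begin{proof}
  Since $F$ is infinite, i) implies ii). Put
  \begin{equation*}
    \bar{G} := G_n/\Gm = \PGL(V) \times \PGL(W) \qquad\text{and}\qquad X_{\calA} := T/\bar{G}.
  \end{equation*}
  Then $M_{\calA}$ is open in the bundle $T \times^{\bar{G}} \Gr_{2n}(V_N)$ over $X_{\calA}$.
  An $F$-point of $X_{\calA}$ gives a $\bar{G}$-torsor $T_0$ which induces $T$.
  Now $\bar{G}$-torsors correspond to pairs $(Q_1, Q_2)$. The induced algebra has class $n[Q_1] + [Q_2]$,
  because the centers of $\GL(V)$ and $\GL(W)$ act on $H$ with weights $n$ and $1$.
  Thus ii) implies iii), and iii) implies that such a $T_0$ exists. We choose $Q_1$ split if $n$ is even, and deduce i).

  The generic fiber over $X_{\calA}$ is a twist of $\Gr_{2n}(V_N)$ by a $\PGL(V)$-torsor.
  The corresponding twist of $\End(V_N)$ is a matrix algebra over a division algebra $Q$ of degree $1$ or $2$.
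  As $2n$ is even, the fiber is a Grassmannian of subspaces in a vector space over $Q$.
  Graphs of $Q$-linear maps form an open affine space in it. So it remains to show that $X_{\calA}$, which is the twist of $\PGL(H)/\bar{G}$ by $T_0$, is rational.

  Let $n = 1$. Up to a character, $\Lambda^2 H$ is the representation $\fsl(V) \oplus \fsl(W)$ of $\bar{G}$.
  The stabilizer of the first summand in $\PGL(H) \cong \SO_6/\{\pm 1\}$ is $\SO_3 \times \SO_3 = \bar{G}$.
  Hence the $9$-dimensional variety $\PGL(H)/\bar{G}$ is open in $\Gr_3(\fsl(V) \oplus \fsl(W))$.
  The twist of a linear representation is a vector space, so $X_{\calA}$ is open in an ordinary Grassmannian.

  Let $n \geq 2$. Then $X_{\calA} \cong G' \backslash \calA^{\times}$, where $G' \subseteq \calA^{\times}$ is the inner twist of $G_n$ by $T_0$.
  We claim that $G'$ has an almost free representation $R$ with $\dim R \leq 16$ and $F(R)^{G'}$ rational.
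  For odd $n$, the action on $V \otimes (\det V)^{(n-1)/2} \otimes W$ identifies $G_n$ with $G_1$, so $R = Q_1 \otimes Q_2$ works by the case $n = 1$.
  For even $n$, the action on $(\det V)^{n/2} \otimes W$ identifies $G_n$ with $\PGL(V) \times \GL(W)$.
  So $G' \cong \PGL(V) \times Q_2^{\times}$, and $R = \End(V)^2 \oplus Q_2$ works.

  The index of $\calA$ divides $r$, where $r := 2$ for even $n$ and $r := 4$ for odd $n$.
  So $\calA = U \oplus U'$ for left ideals with $U \otimes_F \bbC \cong H^r$. The group $G'$ acts almost freely on $U$, and $\dim U' \geq 24 > \dim R$.
  By Lemma \ref{lemma:no-name} over $U$, the field $F(\calA)^{G'}$ is isomorphic to a purely transcendental extension of $F(U \oplus R)^{G'}$.
  The latter is rational, by the same lemma over $R$.
\end{proof}

\begin{prop} \label{prop:P5}
  Let $n = 2$ and $k \geq 5$. Then $I$ is rational over $\bbQ$, of dimension $8k+29$.
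\end{prop}
\begin{proof}
  The dimension is given by Theorem \ref{thm:component}, and part iii) of that theorem applies. Put $c := k+1$ and
  \begin{equation*}
    G := \GL(A) \times \GL(B) \times \GL(C) \subseteq \Gamma.
  \end{equation*}
  Let $K \subseteq \GL(H)$ be the image of $\GL(V_2) \times \GL(W)$. It has dimension $12$.
  It is the normalizer of $\GL(W)$, since all automorphisms of $\End(W)$ are inner.
  The connected group $\GL(V_2) \times \GL(W)$ acts on $Y$ and hence on $Y_0$. So $K$ preserves the image of $Y_0$ in $\MI$.

  \emph{Step 1: $\bbQ(I)$ is purely transcendental of degree $24$ over $\bbQ(Y_0)^G$.}

  Let $y, y' \in Y$ with $E_y \cong E_{y'}$. The elements $\gamma \in \Gamma$ with $\gamma y = y'$ form one coset of the scalars, which is stable under conjugation by $\SL(W)$.
  As $\SL(W)$ has no nontrivial character, it commutes with $\gamma$. This means $\gamma \in G$. So the fibers of $Y_0 \to \MI$ are the $G$-orbits.

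  For $y \in Y$, the stabilizer of $E_y \in \MI$ in $\GL(H)$ contains $\GL(W)$.
  By Theorem \ref{thm:ST}, the stabilizer of $E_f$ is that of $\ker f$ in $G_2$.
  A general point of $\Gr_4(V_{k+4})$ has finite stabilizer in $\PGL(V)$, since this holds for the point $g V_3$ if $g \in V_{k+1}$ has distinct roots.
  By semicontinuity, there is thus a dense open $G$-stable subset $Y_1 \subseteq Y_0$ on which the stabilizer of $E_y$ has identity component $\GL(W)$. Consequently,
  \begin{equation} \label{eq:normalizer}
    g \cdot E_y \cong g' \cdot E_{y'} \text{ with } y, y' \in Y_1 \quad\text{implies}\quad gK = g'K.
  \end{equation}

  Write elements of $\GL(H)$ as matrices with six rows in $H^*$. The right action of $K$ on each row is that on $3 \times 2$ matrices by change of bases.
  Consider the two $3 \times 2$ matrices of multiplication by $s$ and $t$ from $V_1$ to $V_2$.
  This pair has trivial stabilizer in $K$, by Lemma \ref{lemma:operators}.iii) for $n = k = 1$. So its orbit is open in $(H^*)^2$.
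  Let $S \subseteq \GL(H)$ consist of the elements whose first two rows are this pair.
  Then $S$ is a dense open subset of $\bbA^{24}$, and $S \to \GL(H)/K$ is injective and dominant.

  It follows that $S \times Y_1 \to I$ is dominant. By \eqref{eq:normalizer}, its fibers are the $G$-orbits. Hence $\bbQ(I) = \bbQ(S \times Y_0)^G$, as claimed.

  \emph{Step 2: A normal form.}
  Put $s = 1$ as before, and let
  \begin{equation*}
    \xi_i := \xi(\cdot, t^i): A \to B, \qquad \eta_i := \eta(\cdot, t^i): B \to C \qquad (i = 0, 1, 2).
  \end{equation*}
  Then \eqref{eq:Y} says $\eta_i \xi_j = \eta_j \xi_i$. Let $Y'$ be the set of all solutions for which $\eta_0 \xi_0$ is invertible and
  $(\eta_0 \xi_0)^{-1} \eta_0 \xi_1$ has distinct eigenvalues.
  These open conditions hold for $z_f$ if $f$ is evaluation at $c$ distinct numbers. So they hold for $z_f$ with general $f$.

  Identify $A = C = \bbC^c$ and $B = \bbC^c \oplus V$. For a point of $Y'$, we have $B = \xi_0(A) \oplus \ker \eta_0$.
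  Using $G$, we can therefore bring it into the form
  \begin{equation*}
    \xi_0 = \begin{pmatrix} 1 \\ 0 \end{pmatrix}, \quad \eta_0 = \begin{pmatrix} 1 & 0 \end{pmatrix}, \quad
    \xi_i = \begin{pmatrix} X_i \\ J_i \end{pmatrix}, \quad \eta_i = \begin{pmatrix} X_i & L_i \end{pmatrix} \quad (i = 1, 2),
  \end{equation*}
  where $X_1$ is diagonal with distinct entries $u_1, \ldots, u_c$.
  This form is unique up to the subgroup $(\Gm^c \rtimes \mathfrak{S}_c) \times \GL(V)$ of $G$. The only remaining equation is
  \begin{equation} \label{eq:ADHM}
    [X_1, X_2] + L_1 J_2 - L_2 J_1 = 0.
  \end{equation}
  Its off-diagonal part determines the off-diagonal entries of $X_2$, and the diagonal entries $v_1, \ldots, v_c$ of $X_2$ are free.
  Let $p_j \in V \oplus V$ consist of the $j$th columns of $J_1$ and $J_2$, and let $q_j \in (V \oplus V)^*$ consist of the $j$th rows of $-L_2$ and $L_1$.
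  The diagonal part of \eqref{eq:ADHM} says $q_j(p_j) = 0$. So the normal forms make up a dense open subset of $\Theta^c$, where
  \begin{equation*}
    \Theta := \{ (u, v, p, q) \in \bbA^2 \times (V \oplus V) \times (V \oplus V)^* : q(p) = 0 \}.
  \end{equation*}
  In particular, $Y'$ is irreducible. Hence $Y \cap Y'$ is dense in both $Y'$ and $Y_0$, and
  \begin{equation*}
    \bbQ(Y_0)^G = \bbQ(\Theta^c)^{(\Gm^c \rtimes \mathfrak{S}_c) \times \GL(V)}.
  \end{equation*}

  \emph{Step 3: The invariants.}
  The $j$th factor $\Gm$ scales $p_j$ and $q_j$ with opposite weights. The quotient of the locus $p \neq 0$ in $\Theta$ by this action is
  \begin{equation*}
    \Xi := \bbA^2 \times T^* \bbP(V \oplus V),
  \end{equation*}
  and the center of $\GL(V)$ acts trivially on $\Xi$. So $\bbQ(Y_0)^G$ is the field of invariants of $\mathfrak{S}_c \times \PGL(V)$ on $\Xi^c$.

  Now $\Xi$ is an equivariant vector bundle over $\bbP(V \oplus V)$, and the complement of $\bbP(0 \oplus V)$ in $\bbP(V \oplus V)$ is an equivariant vector bundle over $\bbP V$.
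  Since $c \geq 5$, the group $\mathfrak{S}_c \times \PGL(V)$ acts almost freely on $(\bbP V)^c$.
  By Lemma \ref{lemma:no-name} and Step 1, the field $\bbQ(I)$ is purely transcendental of degree $7c + 24$ over
  \begin{equation*}
    \calK := \bbQ(\bbP V_c)^{\PGL(V)}.
  \end{equation*}
  It thus suffices to show that $\calK$ becomes rational after adjoining $8$ variables.

  For even $c$, this extension is $\bbQ(\bbP V_c \times \End(V)^2)^{\PGL(V)}$, and $V_c \otimes (\det V)^{-c/2}$ is a representation of $\PGL(V)$.
  So Lemma \ref{lemma:no-name} over $\End(V)^2$ shows that it is rational.
  For odd $c$, consider the $\PGL(V)$-torsor over $\calK$ with function field $\bbQ(\bbP V_c)$.
  Its conic carries a divisor of odd degree $c$, so the torsor is trivial.
  Hence the rational field $\bbQ(\bbP V_c)$ arises from $\calK$ by adjoining $3$ variables.
\end{proof}

\begin{thm} \label{mainthm}
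  Let $n \geq 2$ and $k \geq 1$. Let $I$ be the irreducible component of the moduli space of all $(k+1)$-instanton bundles on $\bbP^{2n+1}$
  which contains the special ones. Then $I$ is rational over $\bbQ$, except possibly for the following $19$ pairs:
  \begin{equation*}
    \begin{array}{c|c|c|c|c|c}
      n & 2 & 3 & 4 & 5 & 6, 7, 8, 9\\ \hline
      k & 2, 3, 4 & 2, \ldots, 8 & 2, 3, 4 & 2, 3 & 2
    \end{array}
  \end{equation*}
\end{thm}
\begin{proof}
  If $k = 1$ or $(n-2)(k-1) \geq 8$, then $I$ is birational to $M$ by Theorem \ref{thm:component}, and Theorem \ref{thm:forms} applies.
  The case $n = 2$ and $k \geq 5$ is Proposition \ref{prop:P5}. The table lists all other pairs.
\end{proof}

\begin{rem}
  Theorem \ref{thm:component} also covers the pairs in the table, and the case $n = 1$. Only the rationality of $I$ is not settled here for them.
  For the related question of unirationality on $\bbP^3$, see \cite{MT}.
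\end{rem}

\begin{rem}
  Equation \eqref{eq:ADHM} is the monad equation for framed bundles of rank $4$ on $\bbP^2$ \cite{Don}.
  Over $\bbC$, Steps 2 and 3 are thus close to known results on bundles on the plane, for which see Schofield \cite{Sch}.
  What is specific to $\bbP^5$ is that these solutions sweep out an entire component of $\MI$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AO94} V. Ancona and G. Ottaviani.
Stability of special instanton bundles on $\bbP^{2n+1}$.
\emph{Trans. Amer. Math. Soc.} 341 (1994), 677--693.

\bibitem{AO95} V. Ancona and G. Ottaviani.
On moduli of instanton bundles on $\bbP^{2n+1}$.
\emph{Pacific J. Math.} 171 (1995), 343--351.

\bibitem{ADHM} M. F. Atiyah, V. G. Drinfeld, N. J. Hitchin, and Yu. I. Manin.
Construction of instantons.
\emph{Phys. Lett. A} 65 (1978), 185--187.

\bibitem{Bar} W. Barth.
Moduli of vector bundles on the projective plane.
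\emph{Invent. Math.} 42 (1977), 63--91.

\bibitem{CS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc.
The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group).
In \emph{Algebraic groups and homogeneous spaces}, 113--186. Tata Inst. Fund. Res., Mumbai, 2007.

\bibitem{CHMS} L. Costa, N. Hoffmann, R. M. Mir\'o-Roig, and A. Schmitt.
Rational families of instanton bundles on $\bbP^{2n+1}$.
\emph{Algebr. Geom.} 1 (2014), 229--260.

\bibitem{Don} S. K. Donaldson.
Instantons and geometric invariant theory.
\emph{Comm. Math. Phys.} 93 (1984), 453--460.

\bibitem{HN} A. Hirschowitz and M. S. Narasimhan.
Fibr\'es de 't Hooft sp\'eciaux et applications.
In \emph{Enumerative geometry and classical algebraic geometry}, Progr. Math. 24, 143--164. Birkh\"auser, 1982.

\bibitem{Hof} N. Hoffmann.
Independent parameters for special instanton bundles on $\bbP^{2n+1}$.
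arXiv:1107.4757, 2011.

\bibitem{MT} D. Markushevich and A. Tikhomirov.
Unirationality of instanton moduli space for small charges.
arXiv:2412.02363, 2024.

\bibitem{OS} C. Okonek and H. Spindler.
Mathematical instanton bundles on $\bbP^{2n+1}$.
\emph{J. Reine Angew. Math.} 364 (1986), 35--50.

\bibitem{OT} G. Ottaviani and G. Trautmann.
The tangent space at a special symplectic instanton bundle on $\bbP_{2n+1}$.
\emph{Manuscripta Math.} 85 (1994), 97--107.

\bibitem{Sch} A. Schofield.
Birational classification of moduli spaces of vector bundles over $\bbP^2$.
\emph{Indag. Math. (N.S.)} 12 (2001), 433--448.

\bibitem{ST} H. Spindler and G. Trautmann.
Special instanton bundles on $\bbP_{2N+1}$, their geometry and their moduli.
\emph{Math. Ann.} 286 (1990), 559--592.

\end{thebibliography}
\end{document}
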